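\documentclass{article}

\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Phase Coherence of Polariton and Photon Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar microcavity in thermal equilibrium is proved to have a phase in which the coherence of the light decays no faster than a power of the distance. This phase occurs wherever mean-field theory strictly favors a condensate, provided the photon mass is small enough. The proof covers Frenkel excitons, dye molecules with arbitrary vibrational coupling, and interacting electrons and holes of equal mass. Neither strong coupling nor inversion is needed.
\end{abstract}

A polariton condensate is usually distinguished from a laser by the origin of its coherence. Snoke \cite{snoke} argued that the coherence of the condensate is due to a thermodynamic phase transition, which needs no inversion and is hindered by it. He also suggested that photons weakly coupled to a dye are a different case, closer to an ideal gas, since they have no interaction to lock their phases. Does a cavity of unlimited area really have such a transition, once all fluctuations are counted? If so, does it need strong coupling?

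Much is known about these questions within approximations. The Dicke model with finitely many photon modes is exactly solvable in the thermodynamic limit \cite{hepplieb,eastham}, but it has no long-wavelength phase fluctuations and no vortices. Keeling and coworkers \cite{keeling} included propagating photons at the level of Gaussian fluctuations, and found that a small photon mass brings the phase boundary close to the mean-field one. The electron-hole-photon system has been treated variationally \cite{kamide,byrnes} and with fluctuation corrections \cite{hu}. For dye cavities, transitions of the Berezinskii-Kosterlitz-Thouless (BKT) type have been reported in a driven classical field model \cite{gladilin}, and very recently in a model with incoherent absorption and emission rates \cite{weinberger}. On the rigorous side, the BKT phase is established for classical spins \cite{FS}, and a recent preprint proves Bose-Einstein condensation of dilute hard spheres in three dimensions, at a temperature not meant to locate the transition \cite{openai}. We know of no published proof of a coherent phase for a planar cavity.

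In this article we give one, for the exact quantum equilibrium state. The area goes to infinity at a fixed, nonzero photon mass. A single condition on the free energy of the medium is sufficient in both strong and weak coupling, and for two-level emitters this condition is sharp. Section~\ref{s.model} states the result, Sections~\ref{s.lines}--\ref{s.vort} prove it, and Sections~\ref{s.ex} and \ref{s.inv} apply it.

\section{The medium and the condition for coherence}
\label{s.model}

Let the plane of the cavity be a square $\Lambda=[-L,L]^2\cap\Z^2$. We measure the energy of each excitation from the chemical potential $\mu$, and write
\begin{equation}
H=\sum_{x,y}h_{xy}a_x^\dagger a_y+H_M-g\sum_x(a_x^\dagger p_x+p_x^\dagger a_x),
\qquad h=\delta\,(1-\ell^2\nabla^2).
\label{H}
\end{equation}
Here $a_x$ destroys a photon, $p_x$ removes an excitation from the medium, $g>0$, and $\nabla^2$ is the lattice Laplacian with free boundaries. The cavity cutoff $E_c$ lies at $\delta=E_c-\mu>0$. The photon mass enters through $\ell^2=\hbar^2/(2m_{\rm ph}\delta)$, so light photons mean large $\ell$. There is no direct photon-photon interaction. Averages are taken in the state $e^{-\beta H}/Z$, with $0<\beta<\infty$.

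We assume two things about the medium.

{\em Locality and saturation.} The Hamiltonian $H_M=\sum_xH_x+\sum_{\{x,y\}}V_{xy}$ is the restriction to $\Lambda$ of a translation-invariant sum of one-site and two-site terms, with $\Tr e^{-tH_x}<\infty$ for $t>0$ and $\sum_y\|V_{xy}\|<\infty$. Each term conserves the number of excitations. The one-site operator $p_x$ lowers this number by one, and $\|p_x\|\le1$. If there are fermions, all these operators are even.

{\em Positivity.} Write $X=(x,s)$ for a site and an imaginary time in $[0,\beta)$. The time-ordered polarization correlations of the uncoupled medium satisfy
\begin{equation}
W(X_1,\ldots,X_n;Y_1,\ldots,Y_n)=\Big\langle {\cal T}\prod_{i=1}^n p(X_i)\,p^\dagger(Y_i)\Big\rangle_M\ge0 .
\label{pos}
\end{equation}
Section~\ref{s.ex} verifies both assumptions for the standard media.

A uniform classical field $\phi$ lowers the free energy of the medium, per site, by
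\begin{equation}
F(\phi)=\lim_{L\to\infty}\frac1{\beta|\Lambda|}\ln
\frac{\Tr e^{-\beta[H_M-\phi\sum_x(p_x+p_x^\dagger)]}}{\Tr e^{-\beta H_M}} .
\end{equation}
The limit exists because cutting all the $V_{xy}$ across the boundary of a large square costs a vanishing energy per site. The interactions within the medium are included exactly in $F$. The net gain from a coherent photon amplitude is
\begin{equation}
f=\max_{\psi\ge0}\,[F(g\psi)-\delta\psi^2].
\label{f}
\end{equation}

Our main result is the following. {\em Fix the medium and $\beta,g,\delta$, and suppose $f>0$. Then there are positive constants $\ell_0,c,C$ such that, for every $\ell\ge\ell_0$ and all $x,y\in\Z^2$,}
\begin{equation}
\liminf_{L\to\infty}\,\langle a_x^\dagger a_y\rangle\ \ge\ c\,\Big(1+\frac{|x-y|}{\ell}\Big)^{-C/\ell^2}.
\label{main}
\end{equation}
The exponent is proportional to the photon mass. A power law is the slowest decay to be expected in two dimensions \cite{hohenberg}.

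Distances are measured in the maximum norm. The constants $c$ and $C$ may change from line to line, but never depend on $\ell$, $L$, $x$ or $y$.

\section{Photon lines and coherence}
\label{s.lines}

We start by turning the equilibrium state into a probability distribution. Let $K_t=e^{-th}$. Then $e^{t\delta}K_t$ is the transition probability of a random walk with jump rate $\delta\ell^2$ on each bond. A photon emitted at $X=(x,s)$ and absorbed at $Y=(y,t)$ has the propagator
\begin{equation}
G(X,Y)=\sum_{w\ge0}K_{\tau+w\beta}(x,y),\qquad \int G(X,Y)\,dY=\frac1\delta ,
\label{G}
\end{equation}
where $\tau\in(0,\beta]$ equals $t-s$ modulo $\beta$, and $\int dY$ includes the sum over sites. Expanding in $g$ and using Wick's theorem for the photons gives $Z=Z_{\rm ph}Z_M\,\Xi[G]$, where $Z_{\rm ph}$ and $Z_M$ are the uncoupled partition functions and
\begin{equation}
\Xi[G]=\sum_{n\ge0}\frac{g^{2n}}{n!}\int W(X_1,\ldots;Y_1,\ldots)\prod_{i=1}^nG(X_i,Y_i)\,dX_i\,dY_i .
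\label{Xi}
\end{equation}
H\"older's inequality for traces gives $W\le1$, so the series converges. By (\ref{pos}), $\Xi$ is an increasing functional of a nonnegative kernel.

If the coupling at $x$ is changed to $g\lambda_x\ge0$, then $G$ is replaced by $\lambda G\lambda$. The function $\ln\Xi[\lambda G\lambda]$ is convex in $\lambda$, since the Hamiltonian is affine in $\lambda$. For any kernel $G'\ge0$ we also have
\begin{equation}
\Xi[\lambda G\lambda+G']\le\Xi[\lambda G\lambda]\,e^{g^2\|G'\|},\qquad \|G'\|=\int G'\,dX\,dY .
\label{holder}
\end{equation}
To see this, expand the left side in $G'$ and divide by $\Xi[\lambda G\lambda]$. The result has the form (\ref{Xi}), with kernel $G'$ and with $W$ evaluated in the coupled system. H\"older's inequality again bounds these correlations by one.

All terms of (\ref{Xi}) are nonnegative, so they define a random collection of lines. Given its endpoints, each line independently chooses a duration and a random-walk path according to (\ref{G}). The factor $Z_{\rm ph}$ supplies an independent gas of closed loops. Let $\omega_x$ and $\eta_x$ count the passages of lines and loops through $x$ at the times $0$ and $\beta/2$, modulo $\beta$. Let $\cal E$ be the list of emissions and absorptions. The joint distribution of these variables is
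\begin{equation}
\nu({\cal E})\,\langle\eta|O_1|\omega\rangle\langle\omega|O_2|\eta\rangle .
\label{joint}
\end{equation}
Here $\nu\ge0$ contains $W$ and the normalization. The operators $O_1$ and $O_2$ are the free photon evolutions over the two halves of $[0,\beta)$, with the $a^\dagger$ and $a$ of $\cal E$ inserted. Equation (\ref{joint}) follows from the same Wick expansion, with factors $\prod_xz_x^{a_x^\dagger a_x}$ placed at the two times.

In the same notation,
\[
\langle a_x^\dagger a_y\rangle=\int d{\cal E}\,\nu({\cal E})\sum_{\eta,\omega}
\sqrt{(\omega_x+1)(\omega_y+1)}\,\langle\eta|O_1|\omega+1_x\rangle\langle\omega+1_y|O_2|\eta\rangle ,
\]
where $1_x$ denotes one photon at $x$. Every term is nonnegative. The result is therefore real, and hence symmetric in $x$ and $y$. We average the two orders and bound each arithmetic mean by the geometric mean. This gives
\begin{equation}
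\langle a_x^\dagger a_y\rangle\ge\E\sum_\omega
\sqrt{(\omega_x+1)P(\omega+1_x)\,(\omega_y+1)P(\omega+1_y)},
\label{overlap}
\end{equation}
where $P$ is the distribution of $\omega$ given $\cal E$ and $\eta$. The sum is concave in $P$. Therefore (\ref{overlap}) remains true if we condition on any further information.

In other words, the light is coherent if a snapshot cannot reveal whether a missing photon was taken from $x$ or from $y$. An overlap of this kind is the starting point of Ref.~\cite{openai}. That work also has the strategy of bounding the joint probability of defective cells and then moving the midpoints of selected paths (see also Ref.~\cite{peressly}). Its long-distance step uses random routes which rarely meet, and is not available in a plane.

\section{Free energy and the supply of photons}
\label{s.supply}

We next show that $f>0$ provides many movable photons almost everywhere. Divide $\Z^2$ into square blocks of side $b=\lceil R\ell\rceil$, with $R$ a constant to be fixed. Call a block interior if it lies in $\Lambda$ together with its neighbors. Let $A$ be any union of interior blocks, containing $|A|$ sites, and let $Z_A$ be the partition function with the coupling $g$ switched off in $A$. We claim that, for $R$ and $\ell$ large enough,
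\begin{equation}
\ln Z-\ln Z_A\ge\tfrac12\beta f|A| .
\label{gain}
\end{equation}

First remove every $V_{xy}$ which joins a block of $A$ to a site outside that block. This changes each logarithm by at most $\beta|A|\,o(1)$ as $b\to\infty$. Let $\psi$ be a maximizer in (\ref{f}). In each block $B\subset A$ put $\psi_x=\psi\min(1,{\rm dist}(x,B^c)/\ell)$, and put $\psi_x=0$ outside $A$. The displacement $a_x\to a_x+\psi_x$ turns the Hamiltonian into
\[
H'+\sum_{x,y}\psi_xh_{xy}\psi_y+\sum_{x,y}\psi_xh_{xy}(a_y+a_y^\dagger)-g\sum_{x\in A}(a_x^\dagger p_x+p_x^\dagger a_x),
\]
where in $H'$ the blocks of $A$ feel only the classical field $g\psi_x$. Now $H'$ is invariant under a common phase rotation of the photons and of the medium outside $A$. The last two terms therefore average to zero in the thermal state of $H'$. The constant term is at most $\delta\psi^2|A|(1+C/R)$, and $\psi_x$ differs from $\psi$ on at most a fraction $C/R$ of $A$. The variational principle then gives
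\[
\ln Z-\ln Z_A\ge\beta|A|\,[F(g\psi)-\delta\psi^2-C/R-o(1)],
\]
which proves (\ref{gain}).

We also need to know that most of $G$ is smooth on the scale of a block. Define
\[
J(X,Y)=b^{-2}\sum_{B\subset A}1_B(x)1_B(y),\qquad \epsilon=\frac{f\delta}{8g^2}.
\]
We can choose $R$, and then a constant $M\ge1$, so that
\begin{equation}
\|\min(G,MJ)\|\ge(1-\epsilon)\beta|A|/\delta .
\label{smooth}
\end{equation}
Indeed, by the method of images $K_t$ is at least the corresponding kernel on $\Z^2$. Keep only the part of that kernel with duration in $[t_0,t_1]$ and displacement at most $R'\ell$. The mean square displacement is $4t\delta\ell^2$. We can thus choose $t_0,t_1,R'$, independent of $\ell$, so that this part carries a fraction $1-\epsilon/2$ of the integral in (\ref{G}). It is bounded pointwise by $C/\ell^2$. For large $R$, at most a fraction $\epsilon/2$ of the sites lie within $R'\ell$ of a block boundary, and (\ref{smooth}) follows. From now on $R$ and $M$ are fixed.

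The local central limit theorem now gives a constant $c_0\in(0,1]$ such that, for large $\ell$,
\begin{equation}
K_t(u,v)\ge c_0/b^2\qquad\text{for }|u-v|\le2b,\quad \beta/2\le t\le3\beta/2 .
\label{clt}
\end{equation}
Let $B_0=B$, and let $B_1,B_2$ be the right and upper neighbors of $B$. Let $\pi_{B,i}$ be the distribution obtained by picking $B$ or $B_i$ with equal probability, and then a uniform site in the block picked.

We use these distributions to mark some of the lines. Consider a line from $(x,s)$ to $(y,t)$ of total duration $3\beta+t-s$. Let $u,v,u'$ be its positions at the unwrapped times $3\beta/2$, $2\beta$, $5\beta/2$. If $x,u,u',y$ all lie in one interior block $B$, give the line at most one mark, choosing the mark $(B,i)$ with probability
\[
\frac{c_0^2\,\pi_{B,i}(v)}{3b^2K_{\beta/2}(u,v)K_{\beta/2}(v,u')}\le\frac13,\qquad i=0,1,2 .
\]
Given the mark and the path outside the time interval $(3\beta/2,5\beta/2)$, the site $v$ has exactly the distribution $\pi_{B,i}$. By (\ref{clt}), the part of $G$ carrying this mark obeys
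\begin{equation}
G_{B,i}(X,Y)\ge2\kappa\,b^{-2}1_B(x)1_B(y),\qquad\kappa=c_0^4/6 .
\end{equation}

Choose one type $i(B)$ for each block of $A$, and let $\cal N$ be the total number of lines with these marks. Then
\begin{equation}
\E\,2^{-\cal N}=\frac{\Xi[G-\frac12\sum_{B\subset A}G_{B,i(B)}]}{\Xi[G]}\le\frac{\Xi[G-\kappa J]}{\Xi[G]} .
\end{equation}
We compare the subtraction of $\kappa J$ with a weakening of the coupling in $A$. Put $\zeta=\kappa/(2M)$, $\lambda=1-\zeta1_A$ and $G_A=(1_A(x)+1_A(y))G$. Since $G\le\lambda G\lambda+\zeta G_A$,
\[
G-\kappa J\le\lambda G\lambda+\zeta\,[G_A-2\min(G,MJ)] .
\]
The bracket is nonnegative, and by (\ref{smooth}) its norm is at most $2\epsilon\beta|A|/\delta$. Convexity in $\lambda$ and (\ref{gain}) give $\ln\Xi[\lambda G\lambda]\le\ln\Xi[G]-\zeta\beta f|A|/2$. Using (\ref{holder}), we obtain
\begin{equation}
\E\,2^{-\cal N}\le e^{-\zeta\beta f|A|/4}.
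\end{equation}

Set $m=\lfloor\zeta\beta fb^2/12\rfloor$, which is of order $\ell^2$. Call an interior block {\em good} if it has at least $m$ marked lines of each of the three types, and {\em bad} otherwise. Markov's inequality and a sum over the choices $i(B)$ give, for every set $S$ of interior blocks,
\begin{equation}
\Prob(\text{all blocks of $S$ are bad})\le(3\cdot2^me^{-3m})^{|S|}\le e^{-m|S|}.
\label{peierls}
\end{equation}
We will not need different blocks to be independent.

\section{From photon number to phase}
\label{s.phase}

In each good block, select the $m$ lines of each type which were emitted first. Condition on everything except the paths of the selected lines between the times $3\beta/2$ and $5\beta/2$. This fixes $\cal E$ and $\eta$. It leaves $\omega=\omega^0+\omega'$, where $\omega^0\ge0$ is fixed and $\omega'$ counts the independent sites $v$ of the selected lines.

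Let $q_B$ be the number of these sites in block $B$, and $P(q)$ the distribution of these numbers. Given $q$, the sites are uniform in their blocks, so that $\omega'$ has probability $P(q)\,P_{\rm u}(\omega')$, with
\[
P_{\rm u}(\omega')=\prod_B\frac{q_B!\,b^{-2q_B}}{\prod_{v\in B}\omega'_v!}.
\]
For $x\in B$ we have $(\omega'_x+1)P_{\rm u}(\omega'+1_x)=(q_B+1)b^{-2}P_{\rm u}(\omega')$. A good block always contains its $m$ selected photons of type $0$. In (\ref{overlap}) we keep the terms $\omega=\omega^0+\omega'$, use $\omega\ge\omega'$, and sum over $\omega'$ at fixed $q$. For $x\in B$ and $y\in B'$ this gives
\begin{equation}
\langle a_x^\dagger a_y\rangle\ge\frac m{b^2}\,\E\Big[1_{\{B,B'\ {\rm good}\}}\sum_q\sqrt{P(q)P(q+1_B-1_{B'})}\Big].
\label{blockoverlap}
\end{equation}
If $B=B'$ the sum equals one and we are done. We suppose from now on that $B\ne B'$.

Regard the blocks as the sites of a new square lattice. On the edge $e$ from a good block to its right or upper neighbor, let $j_e$ be the number of selected photons which have crossed $e$. On all other edges let $j_e=0$. The $j_e$ are independent, and those of the first kind are binomial with parameters $m$ and $1/2$. We have $q=q^0+\partial j$, where $q^0$ is fixed and $\partial j$ is the net inflow.

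We now pass to the phases conjugate to these numbers. The wave function $\Psi(j)=\sqrt{\Prob(j)}$ has a Fourier transform whose squared modulus is the density of independent, symmetric angles $\theta_e\in[-\pi,\pi]$. On an edge starting from a bad block the angle is uniform. On an edge starting from a good block,
\begin{equation}
\E\,\theta_e^{2k}\le C_k\,m^{-k}\qquad\text{for every }k\ge1 .
\label{moments}
\end{equation}
To check this, let $P_j$ be the binomial weights. By Parseval's identity, $\E|1-e^{i\theta_e}|^{2k}$ is the sum of the squared $k$th differences of $\sqrt{P_j}$. Interpolate $\ln P_j$ by gamma functions. For $m/4\le j\le3m/4$ its first derivative is $O((1+|j-m/2|)/m)$, and its $i$th derivative is $O(m^{1-i})$ for $i\ge2$. The $k$th difference is thus at most $C_km^{-k/2}(1+|j-m/2|/\sqrt m)^k\sqrt{P_j}$. The remaining $j$ have exponentially small weight, and summation gives (\ref{moments}).

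Write $d\theta$ for the circulation of $\theta$ around each plaquette, and $(\cdot,\cdot)$ for the sum of products over edges or plaquettes. Let $\gamma$ be the unit flow along a lattice path from $B'$ to $B$. Let $U$ be any function of $d\theta$ modulo $2\pi$ with $|U|\le1$. Since $U$ is gauge invariant, multiplication by $e^{i(\gamma,\theta)}U$ takes the subspace with block numbers $q$ into the one with $q+1_B-1_{B'}$. The component of $\Psi$ in the subspace $q$ has norm $\sqrt{P(q)}$. The Schwarz inequality therefore gives
\begin{equation}
\sum_q\sqrt{P(q)P(q+1_B-1_{B'})}\ \ge\ \big|\E_\theta\,e^{i(\gamma,\theta)}U\big| .
\label{sync}
\end{equation}
Here $\E_\theta$, and $\Prob_\theta$ below, refer to the angles with the set of bad blocks held fixed.

Choosing $U$ is a problem of phase synchronization, of the kind solved in three or more dimensions in Refs.~\cite{abbe,garban}. If we knew $d\theta$ as a real number, we could use $U$ to spread $\gamma$ into a smooth current, with a phase variance of order $(\ln|B-B'|)/m$. We know it only modulo $2\pi$, and so we must first find the vortices.

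\section{Vortices and phase locking}
\label{s.vort}

We will prove that (\ref{peierls}) and (\ref{moments}) have the following consequence. {\em For large $m$, with probability at least $1/2$ the bad set avoids $B$ and $B'$ and admits a choice of $U$ for which}
\begin{equation}
\E_\theta\,e^{i(\gamma,\theta)}U\ge c\,|B-B'|^{-C/m}.
\label{lock}
\end{equation}
{\em The path $\gamma$ and the function $U$ involve only edges within $C|B-B'|$ of $B$.} For large $L$ these edges are interior. We may therefore work on all of $\Z^2$, treating the other blocks as good. Equations (\ref{blockoverlap}), (\ref{sync}) and (\ref{lock}) together give (\ref{main}).

The method is to remove vortex errors one scale at a time, as in the theory of fault-tolerant memories \cite{gacs,bravyi}. In this section $x$ denotes a site of the block lattice, edges and plaquettes are located at their lower left site, and ${\cal B}(x,r)$ is the ball of radius $r$. Put
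\[
n=100,\qquad r_0=m,\qquad r_{j+1}=r_j^{30}.
\]

Let $D_0$ be the set of sites within $2r_0$ of a bad block. Let $D_{j+1}$ be the set of $x$ for which ${\cal B}(x,2r_{j+1})$ contains $n+1$ points of $D_j$ at mutual distances greater than $6r_j$. By induction, $x\in D_j$ requires that one of a fixed list of subsets $S$ of ${\cal B}(x,3r_j)$ be entirely bad. The subsets belonging to the $n+1$ separated points are disjoint. The sum $\Sigma_j$ of $e^{-m|S|}$ over the list thus obeys $\Sigma_0=(4m+1)^2e^{-m}$ and $\Sigma_{j+1}\le(25r_{j+1}^2\Sigma_j)^{n+1}$. For large $m$, (\ref{peierls}) then gives
\begin{equation}
\Prob(x\in D_j)\le\Sigma_j\le r_j^{-1000}.
\label{D}
\end{equation}

Now fix the bad set. At each level $j$ we will construct an estimate $\Phi^j$ of the circulation, depending only on $d\theta$ modulo $2\pi$, together with a decomposition
\begin{equation}
\Phi^j=d\xi^j+2\pi w^j,\qquad \xi^j\equiv\theta\pmod{2\pi},\qquad w^j\ \text{integer}.
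\end{equation}
We think of $w^j$ as the vortex charges not yet corrected. The construction will have three properties.
\begin{enumerate}
\item[(a)] Each value of $\Phi^j$, $\xi^j$ and $w^j$ is an odd function of the angles within distance $r_j$, and has magnitude at most $r_j$.
\item[(b)] If $x\notin D_j$, then $\Prob_\theta(w^j_x\ne0)\le r_j^{-1000}$.
\item[(c)] There are weights $0\le\sigma_j(e)\le r_j^2$ such that $\E_\theta(I,\xi^j)^2\le\sum_eI_e^2\sigma_j(e)$ for every finitely supported real $I$. If $x\notin D_j$, the average of $\sigma_j$ over ${\cal B}(x,r_j)$ is at most a number $\bar\sigma_j\le C/m$, with $C$ independent of $j$.
\end{enumerate}
To begin, let $\Phi^0$ be the principal value of $d\theta$, $\xi^0=\theta$, and $\sigma_0(e)=2\E_\theta\theta_e^2$. The charge $w^0$ vanishes on a plaquette whose four angles are smaller than $\pi/4$ in magnitude. Properties (a)--(c) then follow from (\ref{moments}).

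{\em Measuring the charges.} Suppose level $j$ has been constructed, and write $r=r_j$, $r'=r_{j+1}$, $s=r^6$ and $\epsilon_1=1/(100n)$. For each node $z\in s\Z^2$ define the tent function
\[
\chi_z(p)=\prod_{i=1,2}\max(0,1-|p_i-z_i|/s).
\]
These functions sum to one. For a finite set $S$ of plaquettes, let $\varphi_S(p)$ be $1$ if $t={\rm dist}(p,S)\le r^4$, be $0$ if $t\ge r^5$, and be $\ln(r^5/t)/\ln r$ in between. Define
\begin{align}
T_z(S)&=(\chi_z\varphi_S,\Phi^j)/2\pi,\nonumber\\
\hat T_z&=\tfrac12\Big[\max_S\min_{S'}T_z(S\cup S')+\min_S\max_{S'}T_z(S\cup S')\Big],
\label{minimax}
\end{align}
where $S$ and $S'$ run over subsets of ${\cal B}(z,2s)$ with at most $2n$ points.

For $x\notin D_{j+1}$, let ${\cal G}_x$ be the event that both of the following hold.
\begin{enumerate}
\item[(i)] The charges of $w^j$ in ${\cal B}(x,2r')$ can be covered by $2n$ balls of radius $6r$.
\item[(ii)] $|(\chi_z\varphi_S,d\xi^j)|\le2\pi\epsilon_1$ for all nodes $z\in{\cal B}(x,3r'/2)$ and all $S\subset{\cal B}(z,2s)$ with at most $4n$ points.
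\end{enumerate}
We claim that
\begin{equation}
\Prob_\theta({\cal G}_x\text{ fails})\le(r')^{-1000}.
\label{Gx}
\end{equation}
The part of $D_j$ in ${\cal B}(x,2r')$ is covered by $n$ balls of radius $6r$. If (i) fails, there are therefore $n+1$ charges outside $D_j$ at mutual distances greater than $6r$. By (a) and (b), this has probability at most $(25r'^2r^{-1000})^{n+1}\le(r')^{-1000}/2$.

For (ii), summation by parts gives $(\chi_z\varphi_S,d\xi^j)=(I,\xi^j)$ with
\[
|I_e|\le C\sum_{p\in S}\frac{1_{\{|e-p|\le2r^5\}}}{(|e-p|+r^4)\ln r}.
\]
Tile the lattice with balls of radius $r$, and color the tiles periodically with four colors. By (a), the contributions of the tiles of one color are independent, have mean zero, and are each at most $C/r$ in magnitude. Only a bounded number of the relevant tiles have their center in $D_j$, and (c) applies to the others. The sum of the variances is thus at most
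\[
\frac C{r^2}+\frac Cm\sum_{\rm tiles}r^2\max_{\rm tile}I_e^2\le\frac C{m\ln r}.
\]
By Bernstein's inequality, one test fails with probability at most $8e^{-c\min(m\ln r,\,r)}$. There are at most $r^C$ tests, and $r\ge m$. This proves (\ref{Gx}) for large $m$, uniformly in $j$. The factor $\ln r$ is the familiar logarithmic energy of a vortex.

On ${\cal G}_x$, let $S_0$ consist of the centers in (i) which lie in ${\cal B}(z,2s)$. Whenever a set $S$ allowed in (ii) contains $S_0$, $T_z(S)$ is within $\epsilon_1$ of $(\chi_z,w^j)$. Either of the two optimizations in (\ref{minimax}) is free to choose $S_0$. Hence
\begin{equation}
|\hat T_z-(\chi_z,w^j)|\le\epsilon_1\qquad\text{for }z\in{\cal B}(x,3r'/2).
\label{measure}
\end{equation}

{\em Correcting the charges.} Call a node active if $|\hat T_z|>\epsilon_1$, and join active nodes which are within $18ns$ of each other. For each connected component with at most $18n$ nodes, round its sum of $\hat T_z$ to the nearest integer, with ties toward zero. Place this integer at the first node of the component in lexicographic order. Call the resulting field $Q^j$.

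Next join the charges of $w^j-Q^j$ which are within $400n^2s$ of each other. In each neutral cluster of diameter at most $1200n^3s$, connect every charge to the first one by a dual-lattice path, horizontal and then vertical. These paths, weighted by the charges, define an integer edge field $k^j$ whose circulation is $w^j-Q^j$ restricted to those clusters. Put
\begin{gather*}
\Phi^{j+1}=\Phi^j-2\pi Q^j,\qquad \xi^{j+1}=\xi^j+2\pi k^j,\\
w^{j+1}=w^j-Q^j-dk^j .
\end{gather*}
Only $\Phi^j$ was used to find $Q^j$, as required. All these rules are odd in $\theta$, and have range at most $Cs<r^7$. Also $|Q^j|\le Cr^{11}$ and $|k^j|\le Cr^{13}\le r^{14}$. This proves (a) at level $j+1$.

We now show that $w^{j+1}$ vanishes in ${\cal B}(x,r')$ on the event ${\cal G}_x$. Since the rules have short range, we may argue as if (i) and (\ref{measure}) held in the whole plane. Say that a node is touched if its tent is nonzero at a charge of $w^j$. There are at most $18n$ touched nodes, and every active node is touched. Divide the touched nodes into groups, by joining those at distance $s$. The tents which are nonzero at a given charge all belong to one group. The sum of $(\chi_z,w^j)$ over a group is therefore an integer, the total charge of that group.

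By (\ref{measure}), the sum of $\hat T_z$ over the active nodes of any collection of groups differs from their total charge by at most $36n\epsilon_1<1/2$. A group with no active node is thus neutral. The active nodes of any one group lie in one component, so each value of $Q^j$ is exactly the total charge of the groups meeting its component. It follows that $w^j-Q^j$ splits into disjoint neutral pieces of diameter at most $400n^2s$, and hence every cluster is neutral. All its charges lie within $2s$ of the $2n$ centers, so every cluster has diameter at most $1200n^3s$. Therefore $w^{j+1}=0$, and (\ref{Gx}) gives (b). The same argument shows that on ${\cal G}_x$, within ${\cal B}(x,r')$,
\begin{equation}
Q^j\text{ and }k^j\text{ vanish farther than $r^7$ from the charges of }w^j.
\label{near}
\end{equation}

It remains to check (c). The values of $k^j$ have mean zero and range $r^7$, so
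\[
\E_\theta(I,k^j)^2\le Cr^{14}r^{28}\sum_eI_e^2\,\Prob_\theta(k^j_e\ne0).
\]
Apply the Schwarz inequality to $\xi^{j+1}=\theta+2\pi\sum_{i\le j}k^i$, with weights $2$ for $\theta$ and $2^{i+2}$ for $k^i$. This shows that we can take
\[
\sigma_{j+1}(e)=\sigma_j(e)+r^{43}\,\Prob_\theta(k^j_e\ne0)\le r'^2 .
\]
Let $x\notin D_{j+1}$. To average $\sigma_j$ over ${\cal B}(x,r')$, use all the balls of radius $r$ centered in ${\cal B}(x,r'+r)$. At most $Cr^2$ of them are centered in $D_j$. For the new term, use (\ref{near}), (\ref{Gx}) and (b), except on the at most $Cr^{14}$ edges within $r^7$ of $D_j$. The average of $\sigma_{j+1}$ is then at most
\[
\Big(1+\frac r{r'}\Big)^2\bar\sigma_j+\frac{Cr^4}{r'^2}+Cr^{43}\Big(\frac{r^{14}}{r'^2}+r^{-986}\Big)
\le\Big(1+\frac r{r'}\Big)^2\bar\sigma_j+\frac1{r^2}.
\]
Take the right side as $\bar\sigma_{j+1}$. This recursion keeps $\bar\sigma_j\le2\bar\sigma_0+4/m^2$ for all $j$, which completes the construction.

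{\em Locking the phases.} Let $\rho$ be the distance to the nearer of $B$ and $B'$. By (\ref{D}), with probability at least $1/2$ no $D_j$ has a point with $\rho\le r_{j+1}^3$. Fix such a bad set. In particular, $B$ and $B'$ are good.

Choose a point uniformly on the segment of length $|B-B'|$ which perpendicularly bisects $BB'$. Follow a lattice approximation to the broken line from $B'$ through this point to $B$. Let $\gamma$ be one such path, and let $I$ be the average of their unit flows. Then $|I_e|\le C/(1+\rho)$. Since $\gamma-I$ has no divergence, there is a real plaquette function $\alpha$ with $(\gamma-I,\xi)=(\alpha,d\xi)$ for all $\xi$. Both $I$ and $\alpha$ vanish for $\rho>C|B-B'|$.

At each position, use the largest level $j\ge1$ with $r_j^2\le\rho$, or level $0$ if there is none. Call the fields patched together in this way $\hat\Phi$ and $\hat\xi$. Then $\hat w=(\hat\Phi-d\hat\xi)/2\pi$ is an integer field. The choice $U=e^{-i(\alpha,\hat\Phi)}$ gives
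\begin{equation}
e^{i(\gamma,\theta)}U=e^{i\Theta},\qquad\Theta=(I,\hat\xi)-2\pi(\alpha,\hat w).
\end{equation}
Let $\Theta_l$, $l\ge1$, be the contribution to $\Theta$ of the shell $10^l\le\rho+10<10^{l+1}$. At most $C+\log_{10}|B-B'|$ shells contribute. Each $\Theta_l$ is odd in $\theta$. The patched fields have range at most $2+\sqrt\rho$, so nonadjacent shells depend on disjoint sets of angles.

A shell and its bordering edges use at most two levels, the lowest level $j$ and possibly $j+1$. On the shell, $\rho\le Cr_{j+1}^2$. It is therefore far from $D_j$ and $D_{j+1}$, and has at most $Cr_j^{120}$ plaquettes. By (b), (\ref{Gx}) and (\ref{near}), the probability that $\hat w\ne0$ anywhere on it is at most $Cr_j^{120-986}\le1/m$.

The part of the shell at a level $i\ge1$ can be covered by $C\,10^{2l}/r_i^2$ balls of radius $r_i$ centered in the shell. By (c), the sum of $\sigma_i$ over this part is at most $C\,10^{2l}/m$. At level $0$ the same bound follows directly from (\ref{moments}). Since $|I_e|\le C\,10^{-l}$ on the shell, we conclude that $\Delta_l=e^{i\Theta_l}-1$ satisfies
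\begin{equation}
\E_\theta|\Delta_l|^2\le\epsilon_2^2,\qquad\epsilon_2^2=C/m .
\end{equation}

We multiply the shells by the usual expansion for variables with nearest-neighbor dependence \cite{heinrich}. Let $z_l=\E_\theta\prod_{i\le l}(1+\Delta_i)$, which is real, with $z_0=z_{-1}=1$. Sorting the terms by their final run of consecutive factors $\Delta_i$ gives
\[
z_l-z_{l-1}=\sum_{i=1}^l\E_\theta[\Delta_l\cdots\Delta_{l-i+1}]\,z_{l-i-1}.
\]
Because $\Theta_l$ is odd, $|\E_\theta\Delta_l|=\E_\theta(1-\cos\Theta_l)\le\epsilon_2^2/2$. For $i\ge2$, the Schwarz inequality between the even and the odd shells bounds the expectation by $\epsilon_2^i$. If all earlier ratios $z_k/z_{k-1}$ are at least $1/2$, and $\epsilon_2\le1/5$, it follows that
\[
|z_l/z_{l-1}-1|\le\epsilon_2^2+\sum_{i\ge2}(2\epsilon_2)^i\le9\epsilon_2^2<\tfrac12 .
\]
By induction, $z_l\ge(1-9\epsilon_2^2)^l$. Each factor of ten in distance thus costs at most a fraction $C/m$ of the coherence. This proves (\ref{lock}), and with it (\ref{main}).

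\section{Polariton condensation and photon condensation}
\label{s.ex}

Let us now look at particular media. Frenkel excitons and dye molecules are both described by a two-level system on each site, with lowering operator $p_x$ and $n_x=p_x^\dagger p_x$:
\begin{align}
H_M={}&\sum_x\Big[\varepsilon n_x+\sum_\nu\big(\Omega_\nu d^\dagger_{x\nu}d_{x\nu}+u_\nu n_x(d_{x\nu}+d^\dagger_{x\nu})\big)\Big]\nonumber\\
&+\sum_{x\ne y}\big(U_{xy}n_xn_y-t_{xy}p_x^\dagger p_y\big).
\label{dye}
\end{align}
There may be any finite number of vibrations $d_{x\nu}$, with $\Omega_\nu>0$ and arbitrary real couplings $u_\nu$. The kernels $U$ and $t$ are real, symmetric, translation invariant and absolutely summable, and $t\ge0$. In the basis of occupations and oscillator positions, $p_x$ has a nonnegative kernel, and so does $e^{-\tau H_M}$ by the Trotter formula. This proves (\ref{pos}).

For a semiconductor with equal electron and hole masses, take $p_x=c_{hx}c_{ex}$ and
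\begin{equation}
H_M=\sum_{x,y}t_{xy}(c^\dagger_{ex}c_{ey}+c^\dagger_{hx}c_{hy})
+\frac12\sum_{x,y}U_{xy}(n_{ex}-n_{hx})(n_{ey}-n_{hy}).
\label{eh}
\end{equation}
Now $t$ may have either sign, while $U$ is positive semidefinite, as for a screened Coulomb interaction. No bound exciton is assumed. Positivity follows from the argument used for the attractive Hubbard model \cite{hirsch}. In each Trotter step, write the interaction as a Gaussian average of $\exp[i\sum_x\phi_x(n_{ex}-n_{hx})]$. Represent the fermions by real matrices as $c_{ex}=c_x\otimes1$ and $c_{hx}=\Pi\otimes c_x$, with $\Pi$ the parity. Then $p_x=\Pi c_x\otimes c_x$. The operators $\Pi c_x$ are unitarily equivalent to the $c_x$, and give the same bilinears $c_x^\dagger c_y$. For each field $\phi$, the trace in $W$ is therefore an electron trace times its complex conjugate, which proves (\ref{pos}).

In both media, a product trial state with $\langle p_x+p_x^\dagger\rangle=1$ gives $F(\phi)\ge\phi-C_M$, where $C_M$ stays bounded as $\mu\to E_c$. Hence
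\begin{equation}
f\ge\frac{g^2}{4(E_c-\mu)}-C_M .
\end{equation}
{\em At every positive temperature and every $g>0$, both media thus have a range of $\mu$ below the cutoff in which (\ref{main}) holds for light enough photons.} It does not matter how small $g$ is compared to the vibrational linewidth, or whether the carriers form excitons or a plasma.

To establish a transition we also need an incoherent phase. Consider independent molecules, $U=t=0$ in (\ref{dye}), with reorganization energy $E_R=\sum_\nu u_\nu^2/\Omega_\nu$. Define
\begin{equation}
\chi=\frac{\tanh(\beta\varepsilon/2)}{\varepsilon}\quad\text{if }E_R=0,\qquad
\chi=\frac1{\varepsilon-2E_R}\quad\text{if }0<2E_R<\varepsilon .
\end{equation}
{\em If $g^2\chi<\delta$, then $\langle a_x^\dagger a_y\rangle$ decays exponentially, uniformly in $L$, for every photon mass.}

The proof rests on a Gaussian inequality, similar to that for ferromagnets \cite{newman}. For any absorption $Y_0$ in the list $\cal E$,
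\begin{equation}
W({\cal E})\le\sum_i\Gamma(Y_0,X_i)\,W({\cal E}\setminus\{Y_0,X_i\}).
\label{gauss}
\end{equation}
Here $\Gamma\ge0$ connects events on the same molecule, depends on their time difference $\tau$ modulo $\beta$, and has $\int_0^\beta\Gamma\,d\tau\le\chi$. It suffices to check this for one molecule whose absorptions and emissions alternate, since otherwise $W=0$.

Without vibrations, $W=e^{-\varepsilon\tau_{\rm ex}}/(1+e^{-\beta\varepsilon})$, where $\tau_{\rm ex}$ is the total time spent excited. Take $\Gamma(\tau)=e^{-\varepsilon\tau}/(1+e^{-\beta\varepsilon})$. For one pair of events, (\ref{gauss}) is an identity. For more pairs, the emissions just after and just before $Y_0$ contribute $W/(1+e^{-\beta\varepsilon})$ and $We^{-\beta\varepsilon}/(1+e^{-\beta\varepsilon})$, which add up to $W$.

With vibrations, the denominator becomes $1+e^{-\beta(\varepsilon-E_R)}$, and $W$ gains the factor $\exp[\frac12\iint n(s)n(s')\,{\cal K}(|s-s'|)\,ds\,ds']$. The kernel
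\[
{\cal K}(\tau)=\sum_\nu u_\nu^2\,\frac{\cosh[\Omega_\nu(\tau-\beta/2)]}{\sinh(\beta\Omega_\nu/2)}
\]
is positive and has integral $2E_R$. Removing the excited interval of length $\tau$ which starts at $Y_0$ lowers this exponent by at most $2E_R\tau$. We can therefore take $\Gamma(\tau)=e^{-(\varepsilon-2E_R)\tau}$.

Now expand the full photon propagator ${\cal D}(X,Y)$ as in (\ref{Xi}). The line leaving $X$ ends either at $Y$ or at an absorption $Y_0$. Applying (\ref{gauss}) to $Y_0$ gives the pointwise inequality
\begin{equation}
{\cal D}\le G+g^2\,G\,\Gamma\,{\cal D},
\end{equation}
with the kernels composed by integration. Choose $k>0$ so small that $\delta'=\delta[1-4\ell^2(e^k-1)]$ exceeds $g^2\chi$. The function $\varrho(x)=e^{-k|x-y|}$ obeys $h\varrho\ge\delta'\varrho$, and so $K_t\varrho\le e^{-t\delta'}\varrho$. The finite number ${\cal M}=\sup_X{\cal D}(X,Y)/\varrho(x)$ thus satisfies
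\[
{\cal M}\le(1-e^{-\beta\delta'})^{-1}+(g^2\chi/\delta'){\cal M}.
\]
This bounds $\cal M$ uniformly in $L$, and the equal-time limit gives the exponential decay.

A cavity filled with dye therefore goes, for light enough photons, from exponential decay at low $\mu$ to the bound (\ref{main}) at a higher $\mu$. The ideal gas does not do this, since the argument just given, with $g=0$, applies to all $\mu<E_c$. The nonlinearity which makes the difference is the saturation of the molecules.

For two-level emitters without vibrations, the two bounds meet. In that case
\[
F(\phi)=\frac1\beta\ln\frac{\cosh\big(\beta\sqrt{\varepsilon^2/4+\phi^2}\big)}{\cosh(\beta\varepsilon/2)}=\chi\phi^2+O(\phi^4),
\]
so that $g^2\chi>\delta$ implies $f>0$. The dividing line is
\begin{equation}
E_c-\mu=g^2\,\frac{\tanh(\beta\varepsilon/2)}{\varepsilon},
\label{gap}
\end{equation}
which is the mean-field threshold of Refs.~\cite{eastham,keeling}. At fixed $\mu$, define $T_c$ as the supremum of the temperatures at which the decay is not exponential. {\em Whenever (\ref{gap}) has a solution for the temperature, that solution is an upper bound on $T_c$ for every photon mass, and is the exact limit of $T_c$ as $m_{\rm ph}\to0$.}

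\section{Condensation and inversion}
\label{s.inv}

We can also decide when the medium is inverted. Consider again independent molecules, with or without vibrations. Let $E_0$ be the energy of the zero-phonon line, so that $\varepsilon_0=\varepsilon-E_R=E_0-\mu$. {\em For light enough photons and large $L$, the excited fraction $\bar n$ is less than $1/2$ if $\mu<E_0$, and greater than $1/2$ if $\mu>E_0$.}

We first need the free energy. As $L\to\infty$ and then $\ell\to\infty$,
\begin{equation}
\frac{\ln Z}{\beta|\Lambda|}\to\max_\psi{\cal P}_\psi,\qquad
{\cal P}_\psi=\frac1\beta\ln\Tr e^{-\beta[H_x-g\psi(p_x+p_x^\dagger)]}-\delta\psi^2 .
\label{pressure}
\end{equation}
This is a limit of the Lebowitz-Penrose type \cite{LP}. A uniform coherent trial state gives the lower bound. For the upper bound, cut $\Lambda$ into rectangles with sides between $b'$ and $2b'$, and delete the photon kinetic energy on the bonds between them. This lowers $H$. In a rectangle of $N$ sites, the nonuniform photon modes have energy at least $E_1=c\delta\ell^2/b'^2$. Completing the square with half of their energy removes their coupling at a cost of at most $2g^2N/E_1$. This cost and their remaining free energy both vanish as $\ell\to\infty$. For the uniform mode, the coherent-state upper bound of Ref.~\cite{hepplieb} bounds the partition function by
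\[
e^{\beta\delta}\frac N\pi\int d^2\psi\;e^{\beta N{\cal P}_{|\psi|}}\le CN\,e^{\beta N\max_\psi{\cal P}_\psi}.
\]
Letting $b'\to\infty$ last proves (\ref{pressure}).

Shifting each oscillator by $-u_\nu/(2\Omega_\nu)$ replaces $\varepsilon$ by $\varepsilon_0$, and replaces $n_x$ by $n_x-\frac12$ in the vibrational coupling. Exchanging the two levels and reflecting the oscillators then shows that ${\cal P}_\psi+\varepsilon_0/2$ is even in $\varepsilon_0$. It is also strictly convex in $\varepsilon_0$. Its maximum over $\psi$ is therefore strictly larger at any $\varepsilon_0\ne0$ than at $\varepsilon_0=0$.

The function ${\cal Q}=(\ln Z)/(\beta|\Lambda|)+\varepsilon_0/2$ is convex in $\varepsilon_0$ and has derivative $\frac12-\bar n$. Hence
\begin{equation}
\varepsilon_0\,(\tfrac12-\bar n)\ge{\cal Q}(\varepsilon_0)-{\cal Q}(0).
\end{equation}
By (\ref{pressure}), the right side has a positive limit, which proves the statement.

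When the cutoff lies at or below the zero-phonon line, the coherent states found above are thus all without inversion. When it lies above, we can take $\mu$ between $E_0$ and $E_c$ and close to $E_c$, and we obtain an inverted equilibrium state which obeys (\ref{main}). Inverted condensates are known in the single-mode theory \cite{eastham}; we now see that they survive the phase fluctuations and vortices of an infinite plane. This does not conflict with the breakup of Wannier excitons by phase space filling, discussed in Ref.~\cite{snoke}. It shows that inversion by itself does not rule out equilibrium coherence.

\section{Conclusions}

In a planar cavity with light enough photons, a strict gain in free energy from a coherent field is sufficient for power-law coherence at all distances. This holds for every medium which satisfies the assumptions of Section~\ref{s.model}. It confirms, for the full quantum problem, the view that coherence can arise from a thermodynamic transition without inversion. It also extends that view to weak coupling, since photons in a dye reach the same kind of phase with no direct interaction between them.

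The result concerns a lossless cavity in equilibrium, with one polarization and in the rotating-wave approximation. Pumping and loss are expected to change the behavior at the longest distances \cite{altman}. The constant $\ell_0$ depends on the medium and on the distance from threshold, and the value given by the proof is far too large for comparison with experiments. We have not determined the exact exponent or the order of the transition. Unequal electron and hole masses, for which our proof of (\ref{pos}) fails, remain open.

\end{document}
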